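# Six conservation laws determine the twistor space of the Whitham hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mo showed that solutions of the truncated universal Whitham hierarchy correspond to twistor spaces, which are complex surfaces with a meromorphic 2-form and a family of curves. We obtain the twistor space from a much weaker hypothesis. Six conservation laws suffice, however large the genus, and all the other Whitham equations follow from them. For curves of gonality at least five, the six laws can be taken to involve only $b$-periods. In large genus no five laws are algebraically equivalent to the hierarchy. When the truncation is deep enough, a linear system of laws is equivalent to the hierarchy exactly when it is very ample. The minimal number is then four in every genus $g\ge4$.

## 1 Introduction

The Whitham equations describe slow modulations of multiphase waves. The simplest of them express the conservation of waves [W]: wave numbers and frequencies are the derivatives of a phase. For finite gap solutions these quantities are $b$-periods of normalized differentials $\omega_A$, one for each time $t_A$, and the equations read

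$$\partial_A\oint_{b_j}\omega_B=\partial_B\oint_{b_j}\omega_A .\tag{1}$$

They are normally only a part of the modulation system. For the KdV equation in genus $g$ there are $2g+1$ unknowns, and $2g+1$ averaged conservation laws are used to determine them [FFM].

Krichever [Kr] extended the theory to arbitrary curves. His universal Whitham hierarchy is the equation $\Pi\wedge\Pi=0$ for a closed 2-form $\Pi$ on a family of curves. In coordinates it adds to (1) a set of equations at the $2g-2$ or more zeros of a differential, together with Lax equations at the marked points.

Dunajski, Mason and Tod [DMT] described solutions of the dKP equation by rational curves in a surface with a meromorphic 2-form. Mo [Mo] extended this to the truncated hierarchy in any genus, taking the surface to be the leaf space of $\ker\Pi$. His construction starts from the full equation $\Pi\wedge\Pi=0$.

The same rank condition is a hypothesis in Hurtubise's work on integrable systems of Jacobians [H], and Sawon [S] verified it for certain compact Lagrangian fibrations. In genus zero, the infinite hierarchy is equivalent to dispersionless Hirota equations [TT] and has solutions given by Riemann–Hilbert problems [TTT]. Odesskii [O] proved integrability by hydrodynamic reductions in every genus.

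In this paper we show that a bounded number of conservation laws already forces the twistor space to exist. Let $\Gamma$ be a curve of genus $g$ with canonical bundle $K$ and marked points $P_1,\dots,P_N$. We fix two divisors

$$D=\sum d_\alpha P_\alpha,\qquad E=\sum e_\alpha P_\alpha,\qquad d_\alpha\ge1,\quad d_1\ge2,\quad e_\alpha\ge0 .$$

The divisor $D$ is the truncation: the times correspond to a basis of $H^0(K+D)$. The divisor $E$ counts how many further coefficients of the local coordinates are kept as unknowns. **Throughout, $H=\deg D\ge4$, and $E\ne0$ if $g=0$.** The value $H=4$ is that of the dKP equation.

The following is Mo's definition, with locality, transversality and the absence of zeros made explicit.

**Definition 1.** A *twistor space* is the germ of a complex surface $\mathcal T$ along a smooth compact curve $\Gamma$ of genus $g$, together with:

1. a meromorphic 2-form $\Pi_{\mathcal T}$ without zeros and with polar divisor $\sum d_\alpha D_\alpha$, where $D_\alpha$ is a smooth curve meeting $\Gamma$ transversally at $P_\alpha$;
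2. a local equation $w_\alpha$ of $D_\alpha$, given modulo $w_\alpha^{d_\alpha+e_\alpha}$;
3. a canonical dissection $a_j,b_j$ of $\Gamma$ avoiding the $P_\alpha$.

Each $\eta\in H^0(K+E)$ defines a *conservation law*, which says that a certain 1-form $\sum F^\eta_A\,dt_A$ is closed (Section 2.2). The normalized holomorphic differentials give the laws (1). Marked curves and their families are defined in Section 2.

**Theorem 1.** *Let $u$ be a marked curve such that either*

*(a) $5\le\deg E\le H+4$, with $\Gamma$ arbitrary, or*

*(b) $E=0$ and $\Gamma$ has gonality at least five.*

*Choose six general elements of $H^0(K+E)$. A germ of a family through $u$ satisfies their six conservation laws if and only if it solves the Whitham hierarchy. Such germs are in one-one correspondence with the twistor spaces that induce $u$. In case (b), the laws can be taken to be (1) for six integral combinations of the $b$-cycles.*

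Case (b) includes the general curve of every genus $g\ge7$.

Both the laws and the hierarchy turn out to be linear equations in the first derivatives of the unknowns. We call a subspace $W\subset H^0(K+E)$ *complete* at $u$ if the laws in $W$ are equivalent to the hierarchy as linear equations at $u$. We call $W$ *very ample* if it separates points and tangent vectors of $\Gamma$.

**Theorem 2.**

1. *If $H^1(\Gamma,\mathcal O(D-E))=0$, then $W$ is complete if and only if it is very ample. If in addition $K+E$ is very ample, the correspondence of Theorem 1 holds with four general laws.*
2. *If $g\ge4$, any three laws have holomorphic solutions that come from no twistor space. Such solutions pass arbitrarily close to any given marked curve.*
3. *No four laws are complete if $g\ge H+3$. No five laws are complete if $g\ge3H+5$.*

All statements concern germs, and the holomorphic times are included, as in [Mo]. We count closed 1-forms, not their scalar components. Part 3 is a statement about first-order equations: it does not exclude that five laws imply the hierarchy after differentiation.

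The idea is to translate the question into one about syzygies of $\Gamma$. There we use the method of Voisin [V] and Ein–Lazarsfeld [EL], in the effective form due to Rathmann [R]. Proposition 6 is a version, for a subspace of sections, of the case $p=1$ of Rathmann's vanishing theorem. The passage to a smaller very ample line bundle in Section 3.3 also follows [R]. The link with the Whitham equations, the reduction to six sections and the lower bounds are, to our knowledge, new.

Section 2 puts the hierarchy and its conservation laws in linear form. Section 3 constructs the twistor space and proves the theorems. Section 4 gives examples.

## 2 The universal Whitham hierarchy

A *marked curve* $u$ consists of $\Gamma$, the points $P_\alpha$, a canonical dissection avoiding them, and local coordinates $w_\alpha=k_\alpha^{-1}$ at $P_\alpha$, given modulo $w_\alpha^{d_\alpha+e_\alpha}$. Put

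$$L=K+D,\qquad R=K+E,\qquad V=H^0(L),\qquad m=\dim V=g-1+H .$$

Then $m\ge3$, and $m\ge4$ if $E=0$. Since $\deg L\ge2g+2$, every effective divisor of degree at most three imposes independent conditions on $V$.

The space $V$ has the following basis $\omega_A$.

1. For $1\le i<d_\alpha$, the differential $\omega_{\alpha,i}$ has a single pole, with polar part $d(w_\alpha^{-i})$.
2. For $\alpha\neq1$, the differential $\omega_{\alpha,0}$ has simple poles at $P_\alpha$ and $P_1$, with residues $1$ and $-1$.
3. The $\omega_{h,j}$ are holomorphic, with $\oint_{a_i}\omega_{h,j}=\delta_{ij}$.

The differentials in 1 and 2 have zero $a$-periods.

A *family* is a holomorphic family $\hat M\to M$ of marked curves over a small ball $M$ about $0\in\mathbb C^m$, with coordinates $t_A$. We represent the $w_\alpha$ by holomorphic functions on $\hat M$. We identify $T_tM$ with $V$ by $\partial_A\mapsto\omega_A$.

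Let $\Omega_A=\int\omega_A$, which is defined up to an integration constant $c_A(t)$. Near $P_\alpha$ it is the sum of a fixed singular term ($w_\alpha^{-i}$, $\pm\log w_\alpha$ or $0$) and a holomorphic function $\Omega_A^\alpha(w_\alpha,t)$. In local coordinates $(z,t)$, write

$$\Pi=\sum_A d\Omega_A\wedge dt_A=dz\wedge\theta+\beta,\qquad \theta=\sum_A\partial_z\Omega_A\,dt_A,\qquad \beta=\sum_{A,B}\partial_B\Omega_A\,dt_B\wedge dt_A .$$

In the coordinates $(w_\alpha,t)$, the form $\beta$ is holomorphic at $P_\alpha$, and $\theta$ has a pole of order exactly $d_\alpha$. Up to a factor, $\theta\in V^*$ is evaluation at the point. So it never vanishes, and its values on any open subset of $\Gamma$ span $V^*$. It follows that

$$\sigma\in\Lambda^kV^*,\quad k<m,\quad \theta\wedge\sigma\equiv0\quad\Longrightarrow\quad\sigma=0. \tag{2}$$

**Definition 2.** A family solves the *truncated universal Whitham hierarchy* if the $c_A$ can be chosen so that

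$$\Pi\wedge\Pi=0,\qquad \beta=O(w_\alpha^{e_\alpha})\ \text{ in the coordinates }(w_\alpha,t). \tag{3}$$

With $p=\Omega_{1,1}$ and $x=t_{1,1}$, the first equation is the usual system $\partial_A\Omega_B-\partial_B\Omega_A+\{\Omega_A,\Omega_B\}=0$. The second is the Lax equation for $k_\alpha$, to the order to which $k_\alpha$ is defined. Changing $w_\alpha$ by $O(w_\alpha^{d_\alpha+e_\alpha})$ changes $\beta$ by $O(w_\alpha^{e_\alpha})$, so (3) depends only on the jets.

Since $\theta\neq0$, the equation $\Pi\wedge\Pi=0$ is equivalent to $\theta\wedge\beta=0$. Hence (3) says that locally

$$\Pi=(dz+\lambda)\wedge\theta,\qquad \lambda=O(w_\alpha^{d_\alpha+e_\alpha})\ \text{ at }P_\alpha, \tag{4}$$

for a holomorphic $V^*$-valued function $\lambda$. Two branches of $\Pi$, or two choices of the $c_A$, differ by a 2-form on $M$. By (2), the form $\Pi$ of a solution is therefore single-valued and unique.

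### 2.1 Linear form of the hierarchy

Fix a fibre $\Gamma$. Let $\mathcal A$ be the sheaf of sections $v$ of $T\hat M|_\Gamma$ with $v(w_\alpha)=O(w_\alpha^{d_\alpha+e_\alpha})$ for all $\alpha$. The sequence

$$0\to T_\Gamma(-D-E)\to\mathcal A\to V\otimes\mathcal O\to0 \tag{5}$$

has as its extension class the Kodaira–Spencer map

$$\kappa\in V^*\otimes H^1(T_\Gamma(-D-E))=\big(V\otimes H^0(L+R)\big)^* .$$

Thus $\kappa$ is the first derivative of the marked curve with respect to the times.

Explicitly, choose smooth lifts $\xi_A=\partial_A+\phi_A\partial_z$ along $\Gamma$ that annihilate $w_\alpha$ near $P_\alpha$. For a quadratic differential $q=q(z)dz^2\in H^0(L+R)$,

$$\kappa(\omega_A\otimes q)=\int_\Gamma q(z)\,\partial_{\bar z}\phi_A\,dz\wedge d\bar z .$$

For any line bundle $R'$ we put

$$Z(R')=\ker\big(V\otimes H^0(L+R')\to H^0(2L+R')\big).$$

**Proposition 3.** *A family solves the hierarchy if and only if $\kappa$ vanishes on $Z(R)$ for every $t$.*

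*Proof.* Let $\mathcal K=\ker(V\otimes\mathcal O\to L)$, whose fibres are the hyperplanes $\ker\theta$. The restriction of (5) to $\mathcal K$ has its class in $H^1(\mathcal K^*\otimes T_\Gamma(-D-E))$. By Serre duality this group is dual to $H^0(\mathcal K\otimes L\otimes R)=Z(R)$, and the class is $\kappa|_{Z(R)}$. So $\kappa|_{Z(R)}=0$ exactly when $\mathcal K$ lifts holomorphically to $\mathcal A$.

For a solution, (4) shows that $\ker\Pi$ is such a lift.

Conversely, suppose that a lift exists on every fibre. Choose any holomorphic integration constants, and fix $t$. Locally the lift is $v\mapsto v-\lambda(v)\partial_z$, where $\lambda$ is defined modulo $\theta$ and may be taken $O(w_\alpha^{d_\alpha+e_\alpha})$ at $P_\alpha$. The 2-form $\Pi'=(dz+\lambda)\wedge\theta$ along $\Gamma$ is independent of $z$ and of the choice of $\lambda$. So it is single-valued. The difference

$$\rho=\Pi'-\Pi=\lambda\wedge\theta-\beta$$

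is a multivalued function on $\Gamma$ with values in $\Lambda^2V^*$. It is holomorphic everywhere, including at the $P_\alpha$. Its periods are constants, and its $a$-periods vanish because the $a$-periods of the $\omega_A$ do not depend on $t$. Hence $d\rho$ is a holomorphic differential with zero $a$-periods, and $\rho=\rho(t)$ is constant on $\Gamma$.

By (2), $\rho(t)$ is the unique solution of the linear equations $\theta\wedge(\beta+\rho)=0$, imposed at $m$ points where the values of $\theta$ form a basis. So $\rho$ is a holomorphic 2-form on $M$, and $\Pi+\rho$ satisfies (3).

It remains to show that $\rho$ is closed. If some $e_\alpha>0$, evaluation at $P_\alpha$ gives $\rho=-\sum_A d\big(\Omega^\alpha_A(0,t)\big)\wedge dt_A$, which is closed. If $E=0$, differentiating $(\Pi+\rho)^2=0$ gives $\theta\wedge d\rho=0$. In this case $m\ge4$, so $d\rho=0$ by (2). Thus $\rho=\sum dc_A\wedge dt_A$, and it can be absorbed in the integration constants. $\Box$

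### 2.2 Conservation laws

A differential $\eta\in H^0(R)$ is determined by its $a$-periods and by its polar parts in the coordinates $w_\alpha$. We extend it to nearby marked curves by keeping these data constant, and define

$$F^\eta_A=\sum_j\oint_{a_j}\eta\oint_{b_j}\omega_A+2\pi i\sum_\alpha\operatorname{res}_{P_\alpha}\big(\Omega_A^\alpha\,\eta\big).$$

The integration constants drop out because the residues of $\eta$ sum to zero. A change of branch of the logarithms only adds a constant. The *conservation law* of $\eta$ is

$$\partial_AF^\eta_B=\partial_BF^\eta_A\quad\text{for all }A,B. \tag{6}$$

For $\eta=\omega_{h,j}$ this is (1). The next statement is a variational formula of Rauch type.

**Proposition 4.** $\partial_AF^\eta_B=\kappa(\omega_A\otimes\eta\,\omega_B)$.

*Proof.* The function $f=\xi_A\Omega_B$ is smooth on the dissected surface. It equals $\partial_A\Omega^\alpha_B$ near $P_\alpha$, and $\partial_{\bar z}f=\partial_{\bar z}\phi_A\,\partial_z\Omega_B$. Its $a$-periods vanish, and its $b_j$-period is $\partial_A\oint_{b_j}\omega_B$. Stokes' theorem gives

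$$\kappa(\omega_A\otimes\eta\,\omega_B)=\int_\Gamma\eta\wedge df=\sum_j\oint_{a_j}\eta\oint_{b_j}df+2\pi i\sum_\alpha\operatorname{res}_{P_\alpha}(f\eta).$$

The $a$-periods and polar parts of $\eta$ are constant, so the right side is $\partial_AF^\eta_B$. $\Box$

For a subspace $W\subset H^0(R)$, consider the Koszul map

$$\mu_W:\Lambda^2V\otimes W\to Z(R),\qquad (s\wedge s')\otimes\eta\mapsto s\otimes\eta s'-s'\otimes\eta s .$$

By Proposition 4, the laws in $W$ say that $\kappa$ vanishes on the image of $\mu_W$. Comparing with Proposition 3, every solution of the hierarchy satisfies all the laws, and

$$W\text{ is complete at }u\iff\mu_W\text{ is surjective.} \tag{7}$$

Completeness persists at nearby marked curves. Indeed, the spaces $H^0(L)$, $H^0(L+R)$ and $H^0(2L+R)$ have constant dimension, so nearby $\dim Z(R)$ cannot increase and the rank of $\mu_W$ cannot decrease. Consequently, **if $W$ is complete at $u$, every germ of a family through $u$ that satisfies the laws in $W$ solves the hierarchy.**

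## 3 The twistor space

### 3.1 The reduction of $\hat M$

We first prove the correspondence of [Mo] in the precise local form that we need.

**Proposition 5.** *Isomorphism classes of germs at $t=0$ of solutions of the hierarchy are in one-one correspondence with isomorphism classes of twistor spaces.*

*Proof.* Take a solution. By (4), $\ker\Pi$ extends across the poles to a holomorphic subbundle $\mathcal F\subset T\hat M$ of corank two. It contains no nonzero vector tangent to a fibre, and it is integrable because $\Pi$ is closed.

Choose a smooth real 4-dimensional submanifold $\mathcal T\subset\hat M$ that contains the central fibre $\Gamma$ and is transverse to $\mathcal F$. Local holomorphic first integrals of $\mathcal F$ make $\mathcal T$ a complex surface. A leafwise tubular neighbourhood gives a holomorphic submersion $\nu$ from a neighbourhood of $\Gamma$ onto $\mathcal T$, whose fibres are discs in the leaves. Holonomy identifies the germs obtained from different choices.

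The form $\Pi$ is closed and annihilates $\mathcal F$, so $\Pi=\nu^*\Pi_{\mathcal T}$. By (4), $\Pi_{\mathcal T}$ has no zeros, and $v(w_\alpha)=O(w_\alpha^{d_\alpha+e_\alpha})$ for every section $v$ of $\mathcal F$. Thus $\{w_\alpha=0\}$ is a union of leaves, and its image is a smooth curve $D_\alpha$ transverse to $\Gamma$. Integrating along the leaves shows that $w_\alpha$ descends modulo $w_\alpha^{d_\alpha+e_\alpha}$. We have obtained a twistor space.

Conversely, take a twistor space. Contraction with $\Pi_{\mathcal T}$ identifies the normal bundle of $\Gamma$ with $L$, and $H^1(L)=0$. By Kodaira's theorem [Ko], $\Gamma$ belongs to a unique germ of a family of curves in $\mathcal T$ for which $T_tM\to H^0(L)$ is an isomorphism. These curves inherit markings. The map $\nu:\hat M\to\mathcal T$ is a submersion, since $L$ has no base points.

Write $\nu^*\Pi_{\mathcal T}=dz\wedge\tilde\theta+\tilde\beta$. Then $\tilde\theta=\sum_A(\omega_A/dz)\,\tau_A$ for a coframe $\tau_A$ on $M$. Up to a constant factor, each $\tau_A$ is a fibre integral of a closed form:

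- $\tau_{h,j}$ is the integral of $\nu^*\Pi_{\mathcal T}$ over $a_j$;
- $\tau_{\alpha,i}$ is the integral of $\nu^*(w_\alpha^i\Pi_{\mathcal T})$ over a small circle around $P_\alpha$.

Hence $\tau_A=dt_A$ for unique coordinates $t_A$ vanishing at $\Gamma$.

The form $\nu^*\Pi_{\mathcal T}-\sum d\Omega_A\wedge dt_A$ is closed and has no $dz$ term. It is therefore a closed form on $M$, and it can be absorbed in the $c_A$. Now $\Pi=\nu^*\Pi_{\mathcal T}$ comes from a surface, so $\Pi\wedge\Pi=0$ and $dw_\alpha\wedge\Pi=0$. These imply (3).

In the second construction the fibres of $\nu$ are the leaves of $\ker\Pi$, so the first construction recovers $\mathcal T$. In the first construction $\iota_{\partial_A}\Pi$ restricts to $-\omega_A$ on the fibres. So the given family is Kodaira's family, and its times are the ones just defined. The constructions are inverse to each other. $\Box$

### 3.2 Very ample systems of laws

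We regard $z\in Z(R')$ as a section $z(P,Q)$ of $L\boxtimes(L+R')$ on $\Gamma\times\Gamma$ that vanishes on the diagonal $\Delta$. An element $a\in\Lambda^2V$ is an antisymmetric section of $L\boxtimes L$, and $\mu_W(a\otimes\eta)=\eta(Q)\,a(P,Q)$.

**Proposition 6.** *Let $R'$ be a line bundle with $H^1(L-R')=0$. Let $W\subset H^0(R')$ be very ample. Then $\mu_W:\Lambda^2V\otimes W\to Z(R')$ is surjective.*

*Proof.* By general projection to $\mathbb P^3$, we may assume that $W$ is spanned by four sections $\eta_1,\dots,\eta_4$, possibly dependent.

Let $R'_P$ and $R'_Q$ be the two pull-backs of $R'$ to $\Gamma\times\Gamma$. Let $\mathcal E\subset R'_Q\oplus R'_P$ be the sheaf of pairs that agree on $\Delta$. It is locally free of rank two, with determinant $(R'\boxtimes R')(-\Delta)$. The pairs $(\eta_i(Q),\eta_i(P))$ generate $\mathcal E$ off $\Delta$ because $W$ separates points, and on $\Delta$ because $W$ separates tangent vectors. We get an exact sequence

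$$0\to\mathcal N\to\mathcal O^4\to\mathcal E\to0 .$$

Put $\mathcal L=(L\boxtimes L)(-\Delta)$ and $G=L-R'$. Since $\mathcal N$ has rank two, $\mathcal N\cong\mathcal N^*\otimes(\det\mathcal E)^{-1}$. Dualizing the sequence and tensoring with $\mathcal L\otimes(\det\mathcal E)^{-1}=G\boxtimes G$ gives

$$0\to\mathcal E^*\otimes(G\boxtimes G)\to(G\boxtimes G)^4\to\mathcal N\otimes\mathcal L\to0 .$$

As $H^1(G)=0$, the Künneth formula gives $H^1(G\boxtimes G)=0$. The group $H^2(\mathcal E^*\otimes(G\boxtimes G))$ is dual to

$$H^0\big(\mathcal E\otimes((K-G)\boxtimes(K-G))\big)\subset\big(H^0(K-G)\otimes H^0(K-G+R')\big)^{\oplus2}=0 .$$

Hence $H^1(\mathcal N\otimes\mathcal L)=0$, and $H^0(\mathcal L)^4\to H^0(\mathcal E\otimes\mathcal L)$ is onto.

Let $z\in Z(R')$. Near $\Delta$, write $z(P,Q)=(P-Q)\,c(P,Q)$ in a local coordinate. Then $-z(Q,P)=(P-Q)\,c(Q,P)$, so the pair $(z(P,Q),-z(Q,P))$ is a section of $\mathcal E\otimes\mathcal L$. There are therefore $a_i\in V\otimes V$ with

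$$\sum\eta_i(Q)\,a_i(P,Q)=z(P,Q),\qquad \sum\eta_i(P)\,a_i(P,Q)=-z(Q,P).$$

Exchange $P$ and $Q$ in the second equation and subtract it from the first. This gives

$$z(P,Q)=\tfrac12\sum\eta_i(Q)\big(a_i(P,Q)-a_i(Q,P)\big),$$

which lies in the image of $\mu_W$. $\Box$

For the converse we use Green's $H^0$-lemma [G, Theorem 4.e.1]. If $V'\subset H^0(L)$ has no base points and $h^1(R)\le\dim V'-2$, then $V'\otimes H^0(L+R)\to H^0(2L+R)$ is surjective.

**Proposition 7.** *Suppose that $W\subset H^0(R)$ is not very ample. Then there are nonzero $\xi\in V^*$ and $\delta\in H^0(L+R)^*$ such that $\ker\xi$ has no base points and $\xi\otimes\delta$ vanishes on the image of $\mu_W$. No such tensor $\xi\otimes\delta$ vanishes on $Z(R)$.*

*Proof.* If $W$ has a base point, let $\delta$ be evaluation at that point, and take $\xi$ general.

Otherwise there is an effective divisor $\zeta$ of degree two on which $W$ has rank one. After trivializing $L$ and $R$ along $\zeta$, we have $\eta|_\zeta=c(\eta)\varphi$ for a fixed unit $\varphi\in\mathcal O_\zeta$ and a nonzero linear form $c$ on $W$. Choose a functional $\epsilon$ on $\mathcal O_\zeta$ that is not a multiple of evaluation at a point. Put

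$$\xi(s)=\epsilon(s|_\zeta),\qquad \delta(q)=\epsilon(\varphi^{-1}q|_\zeta).$$

Then $\delta(\eta s)=c(\eta)\xi(s)$, so $\xi\otimes\delta$ vanishes on the image of $\mu_W$. Divisors of degree at most three impose independent conditions on $V$, so $\ker\xi$ has no base points.

For the last assertion, apply the $H^0$-lemma to $V'=\ker\xi$. This is allowed because $h^1(R)=0$ if $E\ne0$, while $h^1(R)=1$ and $m\ge4$ if $E=0$. It follows that every $s\otimes q$ is congruent modulo $Z(R)$ to an element of $\ker\xi\otimes H^0(L+R)$. If $\xi\otimes\delta$ vanished on $Z(R)$, it would be zero. $\Box$

### 3.3 Six laws

Proposition 6 with $R'=R$ requires $D-E$ to be nonspecial, which fails when $g$ is large compared with $H$. We therefore apply it to four differentials with many common zeros. Two more differentials account for all of these zeros at once.

**Proposition 8.** *Suppose that $R$ is very ample. Let $S=Q_1+\dots+Q_f$ be a reduced divisor such that*

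1. *$R-S$ is very ample;*
2. *$H^1(L-R+S)=0$;*
3. *$S$ imposes independent conditions on $V$.*

*Then there is a complete subspace $W\subset H^0(R)$ of dimension at most six.*

*Proof.* Choose a very ample $W_0\subset H^0(R-S)$ of dimension at most four. By Proposition 6, the image of $\mu_{W_0}$ is $Z(R-S)$. This is the space of $z\in Z(R)$ with $z(\cdot,Q_j)=0$ for all $j$.

Trivialize $L$ and $R$ at the $Q_j$. Choose general $\eta,\eta'\in H^0(R)$, with values $y_j,y_j'$ at $Q_j$. As $R$ is very ample,

$$y_j\ne0,\qquad y_iy'_j-y_jy'_i\ne0\quad(i\ne j).$$

By condition 3, there is a basis $s_1,\dots,s_m$ of $V$ with $s_i(Q_j)=\delta_{ij}$ for all $i\le m$ and $j\le f$.

Let $z\in Z(R)$ and write $z(\cdot,Q_j)=\sum_iz_{ij}s_i$. Since $z$ vanishes on the diagonal, $z_{jj}=0$. We look for antisymmetric $m\times m$ matrices $a,a'$ with

$$y_ja_{ij}+y_j'a'_{ij}=z_{ij}\qquad(i\le m,\ j\le f). \tag{8}$$

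The equations with $i=j$ hold automatically. For $i>f$, the unknowns $a_{ij},a'_{ij}$ occur in a single equation, which is solvable because $y_j\neq0$. For $i<j\le f$, they occur in exactly two equations:

$$y_ja_{ij}+y'_ja'_{ij}=z_{ij},\qquad y_ia_{ij}+y'_ia'_{ij}=-z_{ji}.$$

The determinant is nonzero. So (8) has a solution.

Regard $a$ and $a'$ as the elements $\sum a_{ik}s_i\otimes s_k$ and $\sum a'_{ik}s_i\otimes s_k$ of $\Lambda^2V$. Then (8) says that

$$z(P,Q)-\eta(Q)a(P,Q)-\eta'(Q)a'(P,Q)\in Z(R-S).$$

Thus $\mu_W$ is surjective for $W=W_0+\langle\eta,\eta'\rangle$. $\Box$

*Proof of Theorem 1.* We check the hypotheses of Proposition 8. In both cases $R$ is very ample.

*Case (a).* Let $S$ be general of degree $f=g-5+\deg E$. Then $g\le f\le m$. The second inequality gives condition 3. By the first, $R'=R-S$ is a general line bundle of degree $g+3$.

If $R'-\zeta$ is special for an effective $\zeta$ of degree two, then $R'\sim K+\zeta-\zeta'$ with $\zeta'$ effective of degree $g-3$. Such bundles form a set of dimension at most $g-1$. So $R'-\zeta$ is nonspecial for every $\zeta$, and $R'$ is very ample (this is Halphen's argument). Finally, $L-R'$ is a general line bundle of degree $g-5+H\ge g-1$, and hence nonspecial.

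*Case (b).* Here $g\ge7$ and $R=K$. Let $S$ be general of degree $g-4$. Condition 3 holds since $g-4\le m$.

No divisor of degree four moves in a pencil, so $h^0(K-D)\le g-4$. Hence $h^0(K-D-S)=0$, which is condition 2.

For condition 1 we use the theorems of Martens and Mumford [ACGH, IV, (5.1) and (5.2)]. If $\Gamma$ is not hyperelliptic, trigonal, bielliptic or a plane quintic, then

$$\dim W^r_d\le d-2r-2\qquad(r\ge1,\ 2\le d\le g-2).$$

Here $W^r_d$ is the locus of line bundles of degree $d$ with more than $r$ independent sections. The excluded curves all have gonality at most four.

The effective divisors of degree $g-2$ that move in a pencil therefore form a set of dimension at most $g-5$. A general $S$ of degree $g-4$ is contained in none of them. So $h^0(S+\zeta)=1$ for every effective $\zeta$ of degree two. Riemann–Roch gives $h^0(K-S)=4$ and $h^0(K-S-\zeta)=2$. Hence $K-S$ is very ample.

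*Conclusion.* Surjectivity of $\mu_W$ is a Zariski open condition on the six generators of $W$. By Proposition 8, it holds for six general elements of $H^0(R)$. The theorem now follows from Section 2.2 and Proposition 5.

In case (b), integral combinations of the $\omega_{h,j}$ are Zariski dense in $H^0(K)$. We may therefore take $\eta_i=\sum_jn_{ij}\omega_{h,j}$ with $n_{ij}\in\mathbb Z$. Then $F^{\eta_i}_A$ is the period of $\omega_A$ over the cycle $\sum_jn_{ij}b_j$. $\Box$

### 3.4 The minimal number of laws

*Proof of Theorem 2.* Since $L-R=\mathcal O(D-E)$, the criterion in part 1 follows from (7) and Propositions 6 and 7. Four general sections of a very ample bundle span a very ample system, which gives the second assertion of part 1.

For part 2, let $g\ge4$ and $\dim W\le3$. Put $n=\deg R\ge2g-2$. If $W$ were very ample at some marked curve, $\Gamma$ would be a smooth plane curve of degree $n$. Then $n\ge2g-2=n(n-3)$, so $n\le4$ and $g\le3$. Thus $W$ is nowhere very ample.

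Let $\mathcal M$ be any small open set in the moduli space of marked curves. It is a manifold with tangent space $H^1(T_\Gamma(-D-E))=H^0(L+R)^*$. The triples $(u,[\xi],[\delta])$ with the properties in Proposition 7 form a locally closed analytic set, which projects onto $\mathcal M$. By Sard's theorem, the projection has a holomorphic section over some open subset. There we choose nonvanishing holomorphic representatives $\xi(u)$ and $\delta(u)$.

Let $u(s)$ be an integral curve of the vector field $\delta$, and put $\xi_A(s)=\xi(u(s))(\omega_A)$. Define $s(t)$ near $t=0$ by

$$s=\sum_A\xi_A(s)\,t_A .$$

Then $\partial_As=\xi_A\big/\big(1-\sum_B\xi_B'\,t_B\big)$. For the simple wave $u(s(t))$, the tensor $\kappa$ is therefore a nonzero multiple of $\xi\otimes\delta$ at every $t$. This family satisfies the laws in $W$. By Propositions 3 and 7 it does not solve the hierarchy, so it comes from no twistor space.

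For part 3, Riemann–Roch gives $h^0(L+R)=m+n$ and $h^0(2L+R)=2m+n+g-1$. Since $m>g+1$,

$$\dim Z(R)\ge(m-1)(m+n)-(m+g-1)>(m-1)(m+n-2).$$

A complete $W$ satisfies $\frac12m(m-1)\dim W\ge\dim Z(R)$. Hence

$$\dim W>2+\frac{2(n-2)}{m}\ge2+\frac{4g-8}{g-1+H}.$$

The right side is at least $4$ if $g\ge H+3$, and at least $5$ if $g\ge3H+5$. $\Box$

## 4 Examples

**Example 1 (the dKP equation).** Let $g=0$, $D=4\cdot\infty$ and $E=3\cdot\infty$. Then $R=\mathcal O(1)$ is very ample and $D-E$ is nonspecial, so two laws are complete.

Write $p=k+v_1k^{-1}+\dots+v_4k^{-4}+\cdots$. The abelian integrals for the times $x,y,t$ are $p$, $p^2-2v_1$ and $p^3-3v_1p-3v_2$. Their coefficients of $k^{-1}$ and $k^{-2}$ give the two closed forms

$$v_1\,dx+2v_2\,dy+3v_3\,dt,\qquad v_2\,dx+(2v_3+v_1^2)\,dy+3(v_4+v_1v_2)\,dt .$$

Eliminating $v_2$ and $v_3$ gives the dKP equation for $v=v_1$:

$$3v_{yy}=(4v_t+12vv_x)_x .$$

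This is the case treated in [DMT].

**Example 2 (conservation of waves).** Let $E=0$, $g\ge2$ and $H\ge2g-1$, so that $D$ is nonspecial. By Theorem 2, the $g$ laws (1) are complete exactly when $\Gamma$ is not hyperelliptic. For a non-hyperelliptic curve with $g\ge4$, four general combinations of them imply the whole hierarchy, and no three do.

For any curve, including a hyperelliptic one, four laws suffice if $E=3P_1$ and $H\ge2g+2$.

**Example 3 (curves in $\mathbb{CP}^1\times\mathbb{CP}^1$).** Consider the twistor space used in [Mo] for isomonodromic spectral curves. The curve is smooth of bidegree $(r,n)$, meets the two lines at infinity transversally at distinct points, and $\Pi_{\mathcal T}=dz\wedge dw$. Here $g=(r-1)(n-1)$ and $H=2(r+n)$.

The canonical series is cut out by curves of bidegree $(r-2,n-2)$. For $r,n\ge5$, every effective divisor of degree four imposes independent conditions on it, so the gonality is at least five. Every family through such a curve that conserves six suitable $b$-periods therefore lies in a twistor space. For $r=n\ge15$ we have $g\ge3H+5$, and six is the least size of a complete system.

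**Example 4 (the $\tau$-function).** Let $E=D$ and $H\ge5$, and put $F_{AB}=F^{\omega_A}_B$. Proposition 4 gives

$$\partial_CF_{AB}=\kappa(\omega_C\otimes\omega_A\omega_B).$$

So, after adding constants, the matrix $F_{AB}$ is symmetric for every family, whether or not it is a solution. By Theorem 1(a), if six general linear combinations of its rows are gradients, then all its rows are gradients. In that case $F_{AB}=\partial_A\partial_BF$ for a single function $F$, which plays the role of the logarithm of Krichever's $\tau$-function, and the family comes from a twistor space.
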